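\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\e{{\bf e}}
\def\s{{\bf s}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\one{{\bf 1}}
\def\Prob{{\rm Prob}}
\def\Var{{\rm Var}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the Maximal Size of $q$-ary Codes Correcting All
Unidirectional Errors of a Limited Magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_u(n,\ell)_q$ be the largest size of a $q$-ary code of length $n$
that corrects all unidirectional errors of level $\ell$, and put
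$b=\lceil q/(\ell+1)\rceil$. Ahlswede, Aydinian, Khachatrian and
Tolhuizen showed that $A_u(n,\ell)_q$ lies between a constant multiple of
$b^nn^{-\frac12\log_qb}$ and $b^n$. We close this gap by proving that
$A_u(n,\ell)_q\geq b^n/200$ for all $n$, $q$ and $\ell$.

We also show that $A_u(n,\ell)_q/b^n$ tends to $1$ as $n\to\infty$ if and
only if $q\not\equiv1\pmod{\ell+1}$, and that the convergence is then
exponentially fast. For $q\equiv1\pmod{\ell+1}$ the ratio lies between
$\frac12-O(\frac{\log b}{b})$ and $\frac12+O(\frac1{\sqrt n})$.
\end{abstract}

\section{Introduction}

In a number of storage and transmission systems the errors have a
direction. They are called asymmetric if the direction is known in
advance. They are called unidirectional if it is the same throughout a
word, but may change from one word to the next. Varshamov and Tenengolts
\cite{VT} corrected single binary asymmetric errors by means of a
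congruence (VT-codes), and Varshamov \cite{Va} went on to treat larger
alphabets.

Over a large alphabet it is natural to suppose that each symbol moves only
a little. Let $Q=\{0,1,\dots,q-1\}$ and let $\x\in Q^n$ be sent. After an
{\bf asymmetric error of level $\ell$} one receives a word $\x+\e\in Q^n$
with $0\leq e_j\leq\ell$ for all $j$. After a {\bf unidirectional error of
level $\ell$} one receives either $\x+\e$ or $\x-\e$. A code that corrects
all errors of the first kind is an $\ell$-AEC code, and one that corrects
all errors of the second kind is an $\ell$-UEC code. The maximal sizes of
such codes are denoted by $A_a(n,\ell)_q$ and $A_u(n,\ell)_q$. As usual we
assume that $1\leq\ell\leq q-2$. Throughout the paper we write
\[
L=\ell+1,\qquad b=\left\lceil\frac qL\right\rceil\geq2,\qquad
q=(b-1)L+r\quad(1\leq r\leq L).
\]

These codes were introduced by Ahlswede, Aydinian and Khachatrian
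\cite{AAK} and studied further by the same authors with Tolhuizen
\cite{AAKT}. Theorems 1 and 3 of \cite{AAKT} state that
\begin{equation}\label{old}
c(q,\ell)\,b^n\,n^{-\frac12\log_qb}\leq A_u(n,\ell)_q\leq
A_a(n,\ell)_q=b^n
\end{equation}
with some $c(q,\ell)>0$. If $r=L$ or $r\geq b$, codes of VT-type with
$b^{n-1}$ words exist \cite[Thm.~7, Cor.~2]{AAKT}, and for $q=2\ell+2$ the
upper bound is attained \cite[Prop.~3]{AAKT}. In general the order of
magnitude of $A_u(n,\ell)_q$ was left open, the smallest open case being
$q=3$, $\ell=1$.

Errors of limited magnitude have since received much attention in
connection with flash memories. See Cassuto et al.\ \cite{CSBB} and
Buzaglo and Etzion \cite{BE} for a bounded number of asymmetric errors,
Elarief and Bose \cite{EB} for systematic codes correcting all asymmetric
or all symmetric errors, and Kova\v{c}evi\'c \cite{Kov} for error
detection. We know of no later improvement of (\ref{old}).

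In Section~\ref{Sec:prel} we recall the distance conditions and prove two
lemmas needed for the upper bounds.

In Section~\ref{Sec:main} we prove our main result
(Theorem~\ref{th:main}): for all $n$, $q$ and $\ell$,
\[
\frac{b^n}{200}\leq A_u(n,\ell)_q\leq b^n .
\]
Thus not knowing the direction of the errors costs less than eight bits
per codeword, whatever the length, the alphabet and the level.

In Section~\ref{Sec:slack} we show that for $q\not\equiv1\pmod L$ the cost
even tends to zero: $A_u(n,\ell)_q=(1-o(1))b^n$ as $n\to\infty$, with an
exponentially small error term (Theorem~\ref{th:slack}). We also determine
when $A_u(n,\ell)_q=b^n$.

In Section~\ref{Sec:tight} we show that for $q\equiv1\pmod L$ at least half
of $b^n$ is lost asymptotically, and that $A_u(n,\ell)_q/b^n\to\frac12$
when both $n$ and $b$ grow (Theorem~\ref{th:half}). For a fixed pair
$(q,\ell)$ with $q\equiv1\pmod L$ we obtain the order of magnitude, but not
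the exact constant.

\section{Distances and rounding}\label{Sec:prel}

We write $[a,a']=\{a,a+1,\dots,a'\}$ and $B=[0,b-1]$. The sum of the
entries of $\y$ is denoted by $|\y|$, the $i$-th unit vector by $\e_i$ and
the all-one vector by $\one$. Vectors are compared coordinatewise. The
following criterion is a restatement of \cite[Props.~1 and 2]{AAKT}.

\begin{prop}\label{prop:crit}
A code is an $\ell$-AEC code if and only if no two distinct codewords
$\x,\x'$ satisfy $\x'-\x\in[-\ell,\ell]^n$. It is an $\ell$-UEC code if and
only if, in addition, no two distinct codewords satisfy
$\x'-\x\in[0,2\ell]^n$.
\end{prop}

For $\x\in Q^n$ define, coordinatewise,
\[
\x^-=\lfloor\x/L\rfloor\in B^n,\qquad \x^+=\lceil\x/L\rceil .
\]
For a code $\C$, let $\C_0$ be the set of codewords all of whose entries
are multiples of $L$.

\begin{lem}\label{lem:round}
Let $\C$ be an $\ell$-UEC code.\\
$(i)$ The maps $\x\mapsto\x^-$ and $\x\mapsto\x^+$ are injective on $\C$.\\
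$(ii)$ If $\x,\y\in\C$ and $\x^+=\y^-$, then $\x=\y\in\C_0$.
\end{lem}

\pf Two words with the same image under one of the maps differ by at most
$\ell$ in each coordinate, which gives $(i)$. If $\x^+=\y^-=\bv$, then
$L\bv-\x$ and $\y-L\bv$ are in $[0,\ell]^n$. Hence $\y-\x\in[0,2\ell]^n$,
and so $\x=\y=L\bv$. \eop

The next lemma says that $\C_0$ is always small. We put
\[
\varepsilon_n=\sqrt{\frac{3}{2n+2}}<1 .
\]

\begin{lem}\label{lem:sperner}
Let $\C$ be an $\ell$-UEC code and let $h\geq2$. Then $L\y\in\C$ for at
most $\varepsilon_nh^n$ vectors $\y\in[0,h-1]^n$.
\end{lem}

\pf Split $[0,h-1]$ into pairs of consecutive integers and at most one
singleton. This splits $[0,h-1]^n$ into Boolean cubes. As $L\leq2\ell$, the
vectors in question form an antichain in each cube. By Sperner's theorem
\cite{Sp}, an antichain in a cube of dimension $D$ has density at most
$\binom{D}{\lfloor D/2\rfloor}2^{-D}\leq(D+1)^{-1/2}$. The dimension $D$ of
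the cube containing a uniformly random point is binomial with parameters
$n$ and $p=2\lfloor h/2\rfloor/h\geq\frac23$. Therefore the total density
is at most
\[
\EE\,(D+1)^{-1/2}\leq\left(\EE\,\frac1{D+1}\right)^{1/2}
\leq\left(\frac1{(n+1)p}\right)^{1/2}\leq\varepsilon_n .
\]
\eop

\section{$\ell$-UEC codes over an arbitrary alphabet}\label{Sec:main}

Let $X\subset Q^N$. We call $H:X\to\ZZ$ a {\bf height function of width
$K$} if its values lie in a set of $K$ consecutive integers, and
$H(\x)<H(\x')$ whenever $\x,\x'\in X$ are distinct and $\x\leq\x'$.

The lower bound in (\ref{old}) is obtained by taking a large part of
$LB^N$, on which the sum of the entries is a height function of width about
$\sqrt N$, and recording the height in a tail. The length of that tail
grows with $N$. We shall exhibit a large $\ell$-AEC code with a height
function whose width does not depend on $N$. First we describe an
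economical way of recording the height.

\subsection{Construction 1: adding tails of Varshamov-Tenengolts type}

The following proposition combines two ideas from \cite{AAKT}: the tails of
its Proposition~5, and the congruence of its Proposition~7 with the powers
of $L$ as weights.

\begin{prop}\label{prop:tail}
Let $N,m\geq0$ and $N+m\geq1$. Let $X\subset Q^N$ be an $\ell$-AEC code
with a height function $H$ of width $K$. Then
\[
A_u(N+m,\ell)_q\geq\frac{|X|\,q^m}{2L^m+K-2}.
\]
\end{prop}

\pf Put $M=2L^m+K-2$ and $S(\z)=\sum_{j=0}^{m-1}L^jz_j$. The $M$ sets
\[
\C(a)=\{(\x,\z)\in X\times Q^m:\ H(\x)+S(\z)\equiv a\pmod M\}
\]
partition $X\times Q^m$, so it is enough to show that each is an
$\ell$-UEC code. Let $(\x,\z)$ and $(\x',\z')$ be in $\C(a)$.

Suppose that their difference has all entries in $[-\ell,\ell]$. Then
$\x=\x'$, so $M$ divides $S(\z'-\z)$. As $|S(\z'-\z)|\leq L^m-1<M$, we have
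$S(\z'-\z)=0$. If $\z'-\z$ had a nonzero entry, the first one would
therefore be divisible by $L$, which is impossible. Hence $\z=\z'$.

Suppose next that $(\x',\z')-(\x,\z)$ has all entries in $[0,2\ell]$. Then
\[
0\leq H(\x')-H(\x)\leq K-1\quad\mbox{and}\quad
0\leq S(\z'-\z)\leq2(L^m-1).
\]
The sum of these two numbers is a multiple of $M$ and is at most $M-1$. So
both vanish, which gives $\x=\x'$ and $\z=\z'$. \eop

\subsection{Construction 2: raising a single coordinate}

We replace each word $L\y$ by $L\y+\e_{i(\y)}$. Two such words with
different raised coordinates can be comparable only if the larger one has
moved up a full step in the raised coordinate of the smaller one. We choose
$i(\y)$ so that this step increases a monotone function $F$ that has
bounded variance. For this, $F$ must be sensitive to about $\sqrt N$
coordinates at each point.

Random constructions of monotone families with a large boundary go back to
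F\"uredi, Kahn and Kleitman \cite{FKK} and to Talagrand \cite{Ta}. Our $F$
is an integer-shift analogue of Talagrand's function, in which a maximum of
sums takes the place of a disjunction of conjunctions. Its distribution is
computed by the well-known Gumbel-max device, that is, from the following
fact.

\medskip\noindent
{\bf Fact.} If finitely many independent exponential random variables have
rates $\lambda_T$, then their minimum is exponential with rate
$\sum_T\lambda_T$. It is attained at the index $T$ with probability
proportional to $\lambda_T$.
\medskip

We also use that $\Var(\ln\xi)=\pi^2/6$ for an exponential variable $\xi$,
and the Efron-Stein inequality \cite{ES,St} in the following form. If
$y_1,\dots,y_N$ are independent, and $\psi$ is $c_j$-Lipschitz in its
$j$-th argument for each $j$, then
$\Var\,\psi(y_1,\dots,y_N)\leq\sum_jc_j^2\,\Var(y_j)$.

\begin{prop}\label{prop:height}
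For each $N\geq1$ there is an $\ell$-AEC code $X\subset Q^N$ that has a
height function of width $6b^2+2$ and satisfies
\[
|X|\geq\rho(b)\,b^N,\quad\mbox{where }\
\rho(b)=\frac{b-1}{b+2}-\frac1{3b^2}.
\]
\end{prop}

\pf Let $w=\lfloor\sqrt N\rfloor$, so that $w^2\leq N\leq3w^2$. Split
$[1,N]$ into blocks $I_0,\dots,I_{w-1}$, each with at least $w$ elements. A
transversal is a set $T$ with exactly one element in each block. We write
$\y(T)=\sum_{j\in T}y_j$.

Choose an exponential variable $\xi_T$ of rate $1$ for each transversal
$T$, and choose $\kappa$ uniformly in $[0,w-1]$, all independently. For
$\y\in B^N$ let
\begin{equation}\label{defF}
F(\y)=\max_T\bigl(\y(T)-b\ln\xi_T\bigr).
\end{equation}
With probability one the maximum is attained at a unique transversal
$T(\y)$ for every $\y$, and we assume that this is so. Define
\begin{align*}
k(\y)&=\bigl(|\y|-\lfloor F(\y)\rfloor+\kappa\bigr)\bmod w,\\
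i(\y)&=\mbox{the element of }T(\y)\mbox{ in the block }I_{k(\y)},\\
h(\y)&=\lfloor F(\y)\rfloor+\lfloor|\y|/w\rfloor .
\end{align*}
Call $\y$ admissible if $y_{i(\y)}\leq b-2$. For admissible $\y$ put
\[
\x(\y)=L\y+\e_{i(\y)}.
\]
The entries of $\x(\y)$ are at most $(b-1)L$, so $\x(\y)\in Q^N$. Moreover
$\x(\y)^-=\y$, so the map $\y\mapsto\x(\y)$ is injective.

\medskip\noindent
{\bf Step 1.} {\em If $\y$ is admissible and $i=i(\y)$, then
$F(\y+\e_i)=F(\y)+1$ and $i(\y+\e_i)=i$.}

On passing from $\y$ to $\y+\e_i$, the term of $T(\y)$ in (\ref{defF})
grows by $1$ and every other term grows by at most $1$. So $F$ grows by $1$
and the maximizing transversal stays the same. Since $|\y|$ also grows by
$1$, the value of $k$ stays the same, and hence so does that of $i$.

\medskip\noindent
{\bf Step 2.} {\em The words $\x(\y)$, $\y$ admissible, form an $\ell$-AEC
code.}

Let $\x(\y')-\x(\y)\in[-\ell,\ell]^N$, and write $i=i(\y)$, $i'=i(\y')$. If
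$i=i'$, the difference equals $L(\y'-\y)$, so $\y=\y'$. Suppose that
$i\neq i'$. Then $\y$ and $\y'$ agree outside $\{i,i'\}$, while
$y'_i-y_i\in\{0,1\}$ and $y_{i'}-y'_{i'}\in\{0,1\}$. The coordinatewise
maximum $\bv$ of $\y$ and $\y'$ therefore belongs both to $\{\y,\y+\e_i\}$
and to $\{\y',\y'+\e_{i'}\}$. By Step~1 we get $i=i(\bv)=i'$, a
contradiction.

\medskip\noindent
{\bf Step 3.} {\em If $\y\neq\y'$ are admissible and $\x(\y)\leq\x(\y')$,
then $h(\y)<h(\y')$.}

We have $\y\leq\y'$, so $F(\y)\leq F(\y')$ and $|\y|<|\y'|$. Thus we may
assume that $\lfloor F(\y)\rfloor=\lfloor F(\y')\rfloor$. Let $i=i(\y)$. If
$y'_i>y_i$, then $F(\y')\geq F(\y+\e_i)=F(\y)+1$, contrary to this
assumption. So $y'_i=y_i$, and $\x(\y)\leq\x(\y')$ forces $i(\y')=i$. It
follows that $k(\y')=k(\y)$, that is, $|\y'|\equiv|\y|\pmod w$. Hence
$|\y'|\geq|\y|+w$ and $h(\y')>h(\y)$.

\medskip
In the next two steps $\y$ is uniformly distributed in $B^N$,
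independently of the $\xi_T$ and of $\kappa$. Observe that
\[
e^{-F(\y)/b}=\min_T\,\xi_T\,e^{-\y(T)/b}.
\]
For given $\y$, the variables on the right are independent and exponential
with rates $e^{\y(T)/b}$. The sum of these rates is
\[
Z(\y)=\prod_{k=0}^{w-1}\ \sum_{j\in I_k}e^{y_j/b}.
\]

\noindent
{\bf Step 4.} {\em The probability that $\y$ is not admissible is at most
$3/(b+2)$.}

Because of $\kappa$, the index $k(\y)$ is independent of the pair
$(\y,T(\y))$. So we may fix a block $I_k$. By the Fact, given $\y$, the
transversal $T(\y)$ contains a given $j\in I_k$ with probability
proportional to $e^{y_j/b}$. These weights lie between $1$ and $3$. Let
$\varphi$ be the proportion of $j\in I_k$ with $y_j=b-1$. Then the
conditional probability that $T(\y)$ contains such a $j$ is at most
$3\varphi/(1+2\varphi)$. This function of $\varphi$ is concave and
$\EE\varphi=1/b$, so the claim follows from Jensen's inequality.

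\medskip\noindent
{\bf Step 5.} {\em The variable $W=F(\y)+|\y|/w$ has variance at most
$3b^2$.}

By the Fact, $\xi=Z(\y)e^{-F(\y)/b}$ is exponential with rate $1$ for each
given $\y$. Hence it is independent of $\y$. We have
\[
W=\psi(\y)-b\ln\xi,\quad\mbox{where }\ \psi(\y)=b\ln Z(\y)+|\y|/w .
\]
For $j\in I_k$ and real arguments between $0$ and $b-1$,
\[
0\leq\frac{\partial\psi}{\partial y_j}
=\frac{e^{y_j/b}}{\sum_{t\in I_k}e^{y_t/b}}+\frac1w
\leq\frac e{|I_k|}+\frac1w=:c_j .
\]
Furthermore,
\[
\sum_{j=1}^Nc_j^2=e^2\sum_{k=0}^{w-1}\frac1{|I_k|}+2e+\frac N{w^2}
\leq e^2+2e+3<16 .
\]
As $\Var(y_j)<b^2/12$, the Efron-Stein inequality gives
$\Var(W)\leq(\frac{16}{12}+\frac{\pi^2}6)b^2<3b^2$.

\medskip
Now let $\mu=\EE W$, and call $\y$ good if it is admissible and
$|W-\mu|<3b^2$. By Steps 4 and 5 and Chebyshev's inequality, $\y$ is good
with probability at least
\[
1-\frac3{b+2}-\frac1{3b^2}=\rho(b).
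\]
So we can fix the $\xi_T$ and $\kappa$ in such a way that at least
$\rho(b)b^N$ vectors are good. Let $X$ consist of the words $\x(\y)$ with
$\y$ good, and put $H(\x(\y))=h(\y)$. Since $W-2<h(\y)\leq W$, the values
of $H$ lie in an open interval of length $6b^2+2$. Steps 2 and 3 complete
the proof. \eop

\subsection{The order of magnitude of $A_u(n,\ell)_q$}

\begin{theo}\label{th:main}
For all $n\geq1$ and $1\leq\ell\leq q-2$ we have, with
$b=\lceil q/(\ell+1)\rceil$,
\[
\frac{b^n}{200}\leq A_u(n,\ell)_q\leq b^n .
\]
Moreover,
\begin{equation}\label{largeb}
A_u(n,\ell)_q\geq\frac12\left(1-\frac{7+3\log_2b}{b}\right)b^n .
\end{equation}
\end{theo}

\pf The upper bound is part of (\ref{old}). We claim that for every
integer $m\geq0$,
\begin{equation}\label{master}
\frac{A_u(n,\ell)_q}{b^n}\geq
\rho(b)\,\frac{(1-1/b)^m}{2+6b^2\,2^{-m}} .
\end{equation}
If $m<n$, apply Proposition~\ref{prop:tail} to the code of length $N=n-m$
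from Proposition~\ref{prop:height}. This gives
\[
A_u(n,\ell)_q\geq\frac{\rho(b)\,b^{n-m}q^m}{2L^m+6b^2},
\]
and (\ref{master}) follows from $q\geq(b-1)L$ and $L\geq2$. If $m\geq n$,
apply Proposition~\ref{prop:tail} with $N=0$, $|X|=K=1$ and a tail of
length $n$. This gives
$A_u(n,\ell)_q\geq\frac12(b-1)^n\geq\frac12(1-1/b)^mb^n$, which again
implies (\ref{master}).

First take $m=b$. For $b=2$ the right side of (\ref{master}) equals
$\frac16\cdot\frac14\cdot\frac18=\frac1{192}$. For $b\geq3$ we have
$\rho(b)>\frac13$, $(1-1/b)^b\geq\frac14$ and $b^22^{-b}\leq\frac98$, so
the right side exceeds $\frac1{108}$. This proves the first lower bound.

For (\ref{largeb}) we may assume that its right side is positive. Take
$m=\lceil3\log_2b\rceil$. Then
\[
\rho(b)\geq1-\frac3b,\qquad
\Bigl(1-\frac1b\Bigr)^m\geq1-\frac{1+3\log_2b}b,\qquad
\frac1{2+6b^22^{-m}}\geq\frac12\Bigl(1-\frac3b\Bigr),
\]
and multiplying these inequalities gives (\ref{largeb}). \eop

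No attempt has been made to optimize the constant $200$.

\section{Alphabets with $q\not\equiv1\pmod{\ell+1}$}\label{Sec:slack}

In this section we mainly consider the case $r\geq2$. Then $L\y+\s\in Q^n$
for all $\y\in B^n$ and $\s\in\{0,1\}^n$, so any number of coordinates can
be raised. This allows us to dispense with the tail altogether.

\subsection{Construction 3: a cycle of check sums}

We cut a word into blocks and let the shift $\s$ on each block store a
check sum of the preceding block, in the spirit of Berger's codes
\cite{Be}. The blocks are arranged in a cycle, so that none of them is left
unchecked.

\begin{theo}\label{th:slack}
If $q\not\equiv1\pmod{\ell+1}$, then for all $n\geq12$
\[
A_u(n,\ell)_q\geq\left(1-2(1-b^{-5})^{n/5-1}\right)b^n .
\]
In particular, $\lim_{n\to\infty}A_u(n,\ell)_q/A_a(n,\ell)_q=1$.
\end{theo}

\pf As $n\geq12$, we can split $[1,n]$ into blocks $J_1,\dots,J_p$ of size
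$4$ or $5$. Then $p\geq n/5$. Block indices are read modulo $p$. For each
$k$ fix six distinct vectors
$\sigma_k(0),\dots,\sigma_k(5)\in\{0,1\}^{J_k}$ of Hamming weight $2$. For
$\y\in B^n$ define $\s(\y)\in\{0,1\}^n$ by letting its restriction to $J_k$
be
\[
\sigma_k\Bigl(\Bigl(\sum_{j\in J_{k-1}}y_j\Bigr)\bmod6\Bigr).
\]
Let $Y$ be the set of $\y\in B^n$ with the following two properties.

\smallskip\noindent
(A) On some block, $\y$ coincides with $(b-1)\s(\y)$.\\
(B) On some block, $\y$ coincides with $(b-1)\one$.
\smallskip

Reveal a uniformly random $\y$ block by block. For $k=2,\dots,p$, given the
earlier blocks, $J_k$ is a witness for (A) with probability at least
$b^{-5}$. The same holds for (B). Hence
$|Y|\geq(1-2(1-b^{-5})^{p-1})b^n$.

We show that the words $L\y+\s(\y)$, $\y\in Y$, are distinct and form an
$\ell$-UEC code. Let $\y,\y'\in Y$, and write $\s=\s(\y)$, $\s'=\s(\y')$
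and $\bu=\y'-\y$. The difference of the two words is $L\bu+\s'-\s$. We must
show that $\bu={\bf 0}$ in each of two cases.

\medskip\noindent
{\bf Case 1.} $L\bu+\s'-\s\in[-\ell,\ell]^n$.

Here $u_j>0$ implies $(s_j,s'_j)=(1,0)$, and $u_j<0$ implies
$(s_j,s'_j)=(0,1)$. Consider a block on which $\y=(b-1)\s$. On this block
$u_j>0$ would give $y_j=b-1$, and $u_j<0$ would give $y_j=0$. Both are
impossible since $\y'\in B^n$, so $\bu$ vanishes on this block. Further, if
$\bu$ vanishes on $J_{k-1}$, then $\s=\s'$ on $J_k$, and therefore $\bu$
vanishes on $J_k$. Going forward around the cycle we obtain $\bu={\bf 0}$.

\medskip\noindent
{\bf Case 2.} $L\bu+\s'-\s\in[0,2\ell]^n$.

Since $-L+1<0$ and $2L-1>2\ell$, we have $\bu\in\{0,1\}^n$. By (B), $\bu$
vanishes on some block. Suppose that it vanishes on $J_k$. Then $\s'\geq\s$
on $J_k$, and as both have weight $2$ there, $\s'=\s$ on $J_k$. So
$\sum_{j\in J_{k-1}}u_j$ is divisible by $6$. This sum lies in $[0,5]$,
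hence $\bu$ vanishes on $J_{k-1}$. Going backward around the cycle we
obtain $\bu={\bf 0}$. \eop

\subsection{The difference between $A_a(n,\ell)_q$ and $A_u(n,\ell)_q$}

For $b\geq3$ the error term in Theorem~\ref{th:slack} cannot decay faster
than exponentially. If also $r\geq b$, we find its exact order. The code in
part $(ii)$ below is cut out of a coset of a notched cube lattice
\cite{Stein}; such lattices were applied to asymmetric errors in \cite{BE}.

\begin{prop}\label{prop:gap}
Let $\Delta=b^n-A_u(n,\ell)_q$.\\
$(i)$ If $b\geq3$, then $\Delta\geq\frac12(1-\varepsilon_n)(b-1)^n$.\\
$(ii)$ If $r\geq b$, then $\Delta\leq(b-1)^n$.
\end{prop}

\pf $(i)$ Let $\C$ be an $\ell$-UEC code of maximal size. By
Lemma~\ref{lem:round}$(i)$, exactly $\Delta$ points of $B^n$ are not of the
form $\x^-$ with $\x\in\C$. Call these points holes. At least
$(b-1)^n-\Delta$ codewords satisfy $\x^-\in[0,b-2]^n$. By
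Lemma~\ref{lem:sperner}, at most $\varepsilon_n(b-1)^n$ of them are in
$\C_0$. For each of the others $\x^+$ lies in $B^n$, and by
Lemma~\ref{lem:round} these points $\x^+$ are distinct holes. Thus
$\Delta\geq(1-\varepsilon_n)(b-1)^n-\Delta$.

$(ii)$ To each of the $b^n-(b-1)^n$ vectors $\y\in B^n$ that have a zero
entry assign the word $\x$ with
\[
x_j=Ly_j+b-1-y_{j-1},
\]
indices being read modulo $n$. As $r\geq b$, this word is in $Q^n$. For two
such vectors $\y,\y'$ put $\bu=\y'-\y$. Then $x'_j-x_j=Lu_j-u_{j-1}$.

Suppose that $\x'-\x\in[-\ell,\ell]^n$. Looking at an entry of $\bu$ of
largest absolute value, we see that $\bu\in[-1,1]^n$. Then $u_j=\pm1$
implies $u_{j-1}=u_j$. So $\bu={\bf 0}$ or $\bu=\pm\one$. The latter is
impossible, because both $\y$ and $\y'$ have a zero entry.

Suppose that $\x'\geq\x$. Looking at a smallest entry of $\bu$, we see that
$\bu\geq{\bf 0}$. Then $u_j=0$ implies $u_{j-1}=0$. As $u_j=0$ whenever
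$y'_j=0$, we again get $\bu={\bf 0}$. \eop

\begin{cor}
For each $n\geq1$, the equality $A_u(n,\ell)_q=A_a(n,\ell)_q$ holds if and
only if $q=2\ell+2$. For $\ell+3\leq q\leq2\ell+1$ we have
$A_u(n,\ell)_q=2^n-1$.
\end{cor}

\pf For $b\geq3$ use Proposition~\ref{prop:gap}$(i)$, and for $q=2\ell+2$
use \cite[Prop.~3]{AAKT}. There remains the case $q\leq2\ell+1$, in which
$b=2$. A code with $2^n$ words would contain words $\x$ and $\y$ with
$\x^-={\bf 0}$ and $\y^-=\one$. But then $\y-\x\in[0,2\ell]^n$. So
$A_u(n,\ell)_q\leq2^n-1$, and Proposition~\ref{prop:gap}$(ii)$ gives
equality when $q\geq\ell+3$. \eop

\section{Alphabets with $q\equiv1\pmod{\ell+1}$}\label{Sec:tight}

For these alphabets the conclusion of Theorem~\ref{th:slack} fails, and the
constant $\frac12$ in (\ref{largeb}) turns out to be best possible.

\begin{theo}\label{th:half}
If $q\equiv1\pmod{\ell+1}$, then for all $n\geq1$
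\[
\frac12-\frac{7+3\log_2b}{2b}\ \leq\ \frac{A_u(n,\ell)_q}{b^n}\ \leq\
\frac12+\frac12\sqrt{\frac3{2n+2}} .
\]
\end{theo}

\pf The lower bound is (\ref{largeb}). Let $\C$ be an $\ell$-UEC code.
Since $q-1=(b-1)L$, both $\{\x^-:\x\in\C\}$ and $\{\x^+:\x\in\C\}$ are
subsets of $B^n$. By Lemma~\ref{lem:round} each has $|\C|$ elements, and
they have at most $|\C_0|$ elements in common. Hence
$2|\C|\leq b^n+|\C_0|$, and $|\C_0|\leq\varepsilon_nb^n$ by
Lemma~\ref{lem:sperner}. \eop

Together with Theorem~\ref{th:slack} this yields the following.

\begin{cor}
For fixed $q$ and $\ell$, the ratio $A_u(n,\ell)_q/A_a(n,\ell)_q$ tends to
$1$ as $n\to\infty$ if and only if $q\not\equiv1\pmod{\ell+1}$. Over
triples with $q\equiv1\pmod{\ell+1}$, it tends to $\frac12$ as
$\min(n,b)\to\infty$, uniformly in $\ell$.
\end{cor}

One might expect the ratio to tend to $\frac12$ for each fixed pair
$(q,\ell)$ with $q\equiv1\pmod{\ell+1}$. We show that this is false for
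$b=2$. The result is in the spirit of Kostochka's theorem \cite{Kos} that
the boundary of an antichain cannot cover almost all of the Boolean cube.
We write $\Phi$ for the standard normal distribution function.

\begin{theo}\label{th:b2}
For each $\ell\geq1$,
\[
\limsup_{n\to\infty}\frac{A_u(n,\ell)_{\ell+2}}{2^n}\leq
\frac12\,\Phi\bigl(\sqrt{8\ell}\,\bigr)<\frac12 .
\]
\end{theo}

\pf Here $Q=[0,L]$. Let $\C$ be an $\ell$-UEC code. Since $L\leq2\ell$, any
two codewords are incomparable. Call a coordinate $j$ of $\x$ inner if
$x_j\in[1,\ell]$. The subcube $\{\bv:\x^-\leq\bv\leq\x^+\}$ of $\{0,1\}^n$
has dimension equal to the number of inner coordinates of $\x$. Distinct
codewords have disjoint subcubes, for otherwise they would differ by at
most $\ell$ in each coordinate.

Let $\D$ be the set of codewords with exactly one inner coordinate. Put
$V^\pm=\{\x^\pm:\x\in\D\}$ and $V=V^-\cup V^+$. The subcubes of the words
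outside $\C_0\cup\D$ have at least four points each and avoid $V$.
Therefore
\begin{equation}\label{count}
|\C|\leq|\C_0|+\frac{|V|}2+\frac{2^n-|V|}4
\leq\varepsilon_n2^n+\frac{2^n+|V|}4 .
\end{equation}

Let $U=\{\bv\in\{0,1\}^n:\bv\geq\x^+\mbox{ for some }\x\in\D\}$. Then
$U\cap V^-=\emptyset$. Indeed, if $\x,\y\in\D$ and $\x^+\leq\y^-$, then
$\x\neq\y$ and $\x\leq L\x^+\leq L\y^-\leq\y$, which is impossible.

Take a uniformly random maximal chain $\bv_0<\bv_1<\dots<\bv_n$ in
$\{0,1\}^n$, and let $R$ be the number of its elements in $V^-$. Condition
on $\bv_0,\dots,\bv_k$, and suppose that $\bv_k$ is the $t$-th element of
the chain in $V^-$. Consider the $t$ words of $\D$ that correspond to these
elements. If several of them have the same inner coordinate, their entries
in this coordinate must strictly decrease along the chain, since the words
are incomparable. So at least $t/\ell$ different inner coordinates $i$
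occur. For each of them, the $i$-th entry of $\bv_k$ is $0$ because
$\bv_k\notin U$, and $\bv_k+\e_i\in U$. Thus $\bv_{k+1}\in U$ with
conditional probability at least $t/(\ell n)$.

The chain enters $U$ from outside at most once. Summing over $k$, we get
\[
\frac{\EE(1+2+\dots+R)}{\ell n}\leq1,\quad\mbox{and so}\quad
\sum_{\bv\in V^-}\binom n{|\bv|}^{-1}=\EE R\leq\sqrt{2\ell n}.
\]
Applying this to the code $\{L\one-\x:\x\in\C\}$ gives the same bound for
$V^+$. Hence $\sum_{\bv\in V}\binom n{|\bv|}^{-1}\leq2\sqrt{2\ell n}$. Each
level of the cube contributes at most $1$ to this sum, so $|V|$ is at most
the sum of the $\lceil2\sqrt{2\ell n}\,\rceil$ largest binomial
coefficients $\binom nk$. By the central limit theorem,
\[
|V|\leq\bigl(2\Phi(\sqrt{8\ell}\,)-1+o(1)\bigr)2^n .
\]
Substituting this in (\ref{count}) completes the proof. \eop

We close with what remains open. For a fixed pair $(q,\ell)$ with
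$q\equiv1\pmod{\ell+1}$, we have not shown that $A_u(n,\ell)_q/b^n$
converges, and we do not know its limit if it does, even for $q=3$,
$\ell=1$. Nor do we know whether the strict inequality of
Theorem~\ref{th:b2} holds for every $b$. Finally, the codes of
Section~\ref{Sec:slack} are explicit, whereas Construction~2 uses
exponentially many random choices (in $\sqrt N\log N$). An explicit version
of it with fast encoding and decoding would be of interest.

\end{document}
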